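# Inverse β-decay to second and third order in α and the deficit of reactor antineutrinos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the long-distance QED corrections to the total cross section for $\bar\nu_e+p\to n+e^+$ beyond order $\alpha$, at leading order in the large nucleon mass expansion. For relativistic leptons, and without closed electron loops, conformal inversion gives $\sigma(\nu_e n)=e^{\pi\alpha}\sigma(\bar\nu_e p)$ to all orders at equal available energy. We calculate the violation of this relation by electron loops through order $\alpha^3$. Together with a known correlator of heavy-quark effective theory, this determines the relativistic cross section through third order. At second order we also obtain the electron-mass corrections through $m_e^3/E^3$ and the first two terms of the threshold expansion. At fixed weak couplings, the second-order term raises the positron yield by $(1.5\text{–}6.5)\times10^{-5}$ for antineutrino energies of 2–8 MeV.

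## I. Introduction

The deficit of reactor antineutrinos [1] is inferred from the rate of the inverse β-decay, so its size depends on the theoretical cross section. Ivanov *et al.* [2] calculated this cross section with weak magnetism, recoil and the order-$\alpha$ correction of Vogel and Fayans [3]. They found that an updated neutron lifetime increases the deficit by $0.734\%$. They also confirmed that the order-$\alpha$ correction is common to neutrino and antineutrino reactions, as observed in Ref. [4].

The most complete present treatment, by Tomalak and collaborators [5], resums the short-distance logarithms into the vector coupling [6]. Its long-distance correction is still of first order. For β-*decay*, the $Z\alpha^2$ terms were obtained in Ref. [7]. The full $\alpha^2$ terms followed in Refs. [8, 9], with hard radiation evaluated numerically. To our knowledge, the second-order term has not been given for the inverse β-decay, and no complete third-order result exists for it.

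We relate the cross section to the heavy–light correlator of heavy-quark effective theory (HQET), which is known to three [10] and four [11] loops. Several earlier ideas enter:

- Borah, Hill and Plestid [12] found a charge symmetry of the β-decay anomalous dimension.
- Vander Griend *et al.* [13] resummed the $\pi$-enhanced terms in the virtual amplitude.
- The conformal anomaly of a Wilson line is due to Drukker and Gross [14]. Normalisation factors of this kind are familiar for defect-changing operators [15].
- Treating the running coupling as a correction to a conformal identity follows the pattern of the generalised Crewther relation [16].

The new elements are the relation between fully inclusive rates, its third-order correction, and the resulting cross section.

Section II gives the cross section and its effect on the deficit, Section III the higher-order form of universality, and Section IV the limitations. Appendices A–D contain the derivations.

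## II. Cross section and deficit of reactor antineutrinos

Let $m$ be the electron pole mass, $\Delta=m_n-m_p$ and $E=E_{\bar\nu}-\Delta=m\cosh\varphi$. We write $p=m\sinh\varphi$ and $\beta=p/E$. For static nucleons the cross section, summed over all photons and $e^+e^-$ pairs, is

$$
\sigma=\frac{G_F^2|V_{ud}|^2}{\pi}\,g_V^2(\mu)(1+3\lambda^2)\,\rho_0(E,\mu),\qquad
\rho_0=pE\,(1+af_1+a^2f_2+\dots).\tag{1}
$$

Here $\lambda=g_A/g_V$, and $g_V(\mu)$ and $a=\alpha(\mu)/\pi$ are $\overline{\rm MS}$ couplings. We define $L=\ln(2E/\mu)$ and take $\mu=m$ unless stated otherwise. The $1/M$ terms of Refs. [2, 5] are added unchanged.

The first-order function is $f_A$ of Ref. [2], with $\frac32\ln(m_p/m)$ replaced by $\frac{11}8$:

$$
f_1=\frac{17}4+4\Big(\frac{\varphi}{\beta}-1\Big)\ln\frac{2\beta}{1+\beta}-\frac4\beta\,{\rm Li}_2\Big(\frac{2\beta}{1+\beta}\Big)+\Big(\frac{3\beta}4+\frac7{4\beta}-4\Big)\varphi .\tag{2}
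$$

At second order we find (Appendix D), up to terms of order $m^4/E^4$ times logarithms,

$$
\begin{aligned}
\beta f_2={}&\frac58L^2+\Big(\frac{2\pi^2}9-\frac{45}{16}\Big)L+\frac{8\pi^4}{45}-\frac{617\pi^2}{432}+\frac32\zeta_3+\frac{3161}{1152}-\frac{\pi^2}2\frac mE-\frac{13\pi^2}{18}\frac{m^3}{E^3}\\
&+\Big[-\frac{69}{16}L^2+\Big(\frac{\pi^2}6-\frac{71}{32}\Big)L+\frac{19\pi^4}{180}-\frac{\pi^2}2\ln2-\frac{3\pi^2}{32}-\frac{\zeta_3}2-\frac{85}{256}\Big]\frac{m^2}{E^2}.
\end{aligned}\tag{3}
$$

Near threshold, up to terms of order $\varphi^4$ times logarithms,

$$
f_2=\frac12f_1^2+\frac{791}{384}+\frac{7\pi^2}6+\frac74\zeta_3-\frac52\pi^2\ln2-\Big(\frac{245\pi^2}{1728}-\frac{49}{324}\Big)\varphi^2 .\tag{4}
$$

The value at $\varphi=0$ agrees with Eq. (3.8) of Ref. [9]. Evaluating Eqs. (2)–(4) gives:

| $E_{\bar\nu}$ (MeV) | 2 | 2.315 | 3 | 4 | 6 | 8 |
|---|---|---|---|---|---|---|
| $f_1$ | −3.168 | −4.010 | −4.986 | −5.773 | −6.659 | −7.208 |
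| $f_2$, Eq. (3) | – | 4.31 | 6.43 | 8.23 | 10.39 | 11.82 |
| $f_2$, Eq. (4) | 2.69 | 4.45 | 6.61 | 8.34 | – | – |

The two expansions start from opposite limits and contain no adjustable parameter. In the three overlapping columns they differ by less than $0.2$, which is about $10^{-6}$ of the cross section. We take this as an estimate of the truncation error, not as a bound.

At fixed $g_V(m)$, the relative change of the positron yield is the event-weighted mean of $a^2f_2/(1+af_1)$. For any flux in the range 2–8 MeV, therefore,

$$
1.5\times10^{-5}\lesssim\delta Y_{e^+}/Y_{e^+}\lesssim6.5\times10^{-5}.\tag{5}
$$

The deficit grows by less than $0.007$ percentage points.

The normalisation to the neutron lifetime used in Ref. [2] can now be carried out with both processes at second order. In the static limit,

$$
\sigma=\frac{2\pi^2\,\rho_0(E,m)}{\tau_n\,I_0\,(1+\delta_{R,\rm static})}\,
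\exp\Big[\frac32a\ell+a^2\Big(\frac{\ell^2}2+\frac{\pi^2}3\ell-\frac{35}{48}\ell\Big)\Big].\tag{6}
$$

Here $I_0=\int_m^\Delta pE(\Delta-E)^2dE$, $\ell=\ln(\Delta/m)$, and $\delta_{R,\rm static}=29.199(1)\times10^{-3}$ at $\mu=\Delta$ [8]. The exponential is $g_V^2(m)/g_V^2(\Delta)$ [6].

## III. Universality of radiative corrections beyond order α

Let $\rho_Z$ be the function in Eq. (1) for a final static particle of charge $Z$, counted as positive when it attracts the lepton. Thus $\rho_0$ describes $\bar\nu_ep\to ne^+$ and $\rho_1$ describes $\nu_en\to pe^-$. In this section $m/E\to0$ and $\mu$ is arbitrary.

Without closed electron loops, we find to all orders in $\alpha$

$$
\rho_Z(E)=e^{(2Z-1)\pi\alpha}\,\rho_{1-Z}(E).\tag{7}
$$

The universality of Refs. [2, 4] thus extends to every order in this approximation, provided the Coulomb factor is taken to be $e^{\pi\alpha}$. With the Sommerfeld factor $2\pi\alpha/(1-e^{-2\pi\alpha})$ it would fail at second order.

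In full QED we find (Appendices A–C)

$$
\boxed{\ln\frac{\rho_Z}{\rho_{1-Z}}=(2Z-1)\pi\alpha\Big[1+a\Big(\frac23L-\frac89\Big)+a^2\Big(\frac49L^2-\frac{37}{54}L+\frac{53\pi^2}{108}-\frac{\zeta_3}3-\frac{2477}{1296}\Big)\Big]+O(\alpha^4)}\tag{8}
$$

The function $\rho_1$ equals $4\pi^2R_1/N_c$, where $R_1$ is the HQET spectral density of Ref. [11] at $C_F=T_Fn_f=1$ and $C_A=0$. Equation (8) at $Z=1$ therefore fixes the inverse β-decay through third order. At $\mu=2E$,

$$
\ln\frac{\rho_0}{E^2}=-2.3297\,a+5.0542\,a^2+\Big(\frac{r_3^{(1)}}{64}-24.985\Big)a^3+O(a^4).\tag{9}
$$

The constant $r_3^{(1)}$ is given in closed form by Eqs. (18) and (26) of Ref. [11], with the colour factors above.

For general $Z$, Eq. (8) also fixes the sum of the $Z^2\alpha^3$ and $Z\alpha^3$ coefficients of $\ln\rho_Z$. This can serve as a test of future three-loop calculations of nuclear β-decay.

## IV. Conclusion and discussion

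We have extended the long-distance correction to the inverse β-decay by one order in the reactor energy region and by two orders in the relativistic limit. The second-order term is too small to affect the interpretation of the deficit.

There are three independent checks:

1. The second-order term of Eq. (8) agrees with the diagrammatic result of Ref. [7] (Appendix D).
2. The field distribution that determines the third-order term reproduces the known two-loop anomalous dimension (Appendix C).
3. Equations (3) and (4) agree numerically where they overlap.

The $Z$-independent entries in Table 2 of Ref. [8] are weighted with a nuclear Fermi function of the lepton energy, so they are not moments of $\rho_0$. A rough comparison that ignores this weight gives the same sign and order of magnitude. It leaves differences of about $10^{-5}$, of either sign, whose origin we have not traced.

We have not obtained $f_2$ for arbitrary $m/E$ in closed form, the mass corrections at third order, or the angular distribution. Terms of order $aE/M$ are also omitted. They are estimated at up to $2.5\times10^{-5}$ [5] and can be comparable to Eq. (5). The present uncertainties of $\lambda$, $V_{ud}$ and $\tau_n$ exceed all of these effects.

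## Appendix A: Spectral representation and conformal inversion

### 1. The correlator

In the static limit the nucleon spin does not couple to photons, and a charged nucleon is a Wilson line. Give the lepton charge $+1$ and consider the Euclidean correlator

$$
G_Z(\tau)=\pi^2\,\frac{\langle{\rm tr}[\gamma_4\psi(x_1)\bar\psi(x_2)]\,W_Z\rangle}{\langle W_{\rm initial}\rangle}=\int dE\,\rho_Z(E)\,e^{-E\tau}.\tag{A1}
$$

The points $x_1,x_2$ lie on the time axis at separation $\tau$. The line $W_Z$ has charge $-Z$ between them and $1-Z$ outside. The line $W_{\rm initial}$ has charge $1-Z$ everywhere. Energies are measured from the physical static masses.

Inserting a complete set of states in Eq. (A1) gives the inclusive sum in the cross section. Rotations and parity allow only the Dirac structures $1$ and $\gamma_4$, and the chiral weak vertex removes the first. The spin sums are therefore those of the Born term, for which $\rho=pE$. This gives Eq. (1). For $Z=1$ the outer line is absent, and $G_1$ is the HQET correlator.

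In Appendices A–C we set $m=0$ and $x_{1,2}=\pm e_4$. We introduce coordinates

$$
x_4=\frac{\sinh t}{\cosh t+\cos\theta},\qquad r=|\vec x|=\frac{\sin\theta}{\cosh t+\cos\theta},\qquad x^2=\frac{\cosh t-\cos\theta}{\cosh t+\cos\theta}.\tag{A2}
$$

The flat metric is $(\cosh t+\cos\theta)^{-2}$ times that of the unit cylinder $\mathbb R\times S^3$, where $\theta$ is the polar angle on $S^3$.

The Wilson line consists of two arcs running from $x_2$ to $x_1$. They carry charge $-Z$ at $\theta=0$ and $-(1-Z)$ at $\theta=\pi$. The inversion $x\to x/x^2$ is the reflection $\theta\to\pi-\theta$. It fixes $x_{1,2}$ and exchanges $Z$ with $1-Z$.

### 2. Separation of the one-photon term

By Furry's theorem, electron loops only dress the photon propagator through order $\alpha^3$. Light-by-light scattering starts at $\alpha^4$. The photon integral is thus Gaussian to this order, and to all orders if electron loops are omitted.

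Put $u=x_1-x$ and $v=x-x_2$. The current of a free lepton travelling from $x_2$ to $x_1$ is

$$
J^{(0)}_\mu=\frac{2}{\pi^2}\frac{N_\mu}{u^4v^4},\qquad N_\mu=u^2v_\mu+v^2u_\mu .\tag{A3}
$$

On the cylinder it is a unit charge spread uniformly over $S^3$. With $S$ the lepton propagator in a background field, define

$$
\mathcal L[A]=\frac{{\rm tr}\,\gamma_4S(x_1,x_2;A)}{{\rm tr}\,\gamma_4S(x_1,x_2;0)}\;e^{-ie\int J^{(0)}\cdot A}=1+O(e^2A^2).
$$

This functional is invariant under gauge transformations, the inversion, and rotations of $S^3$.

The current $J^{(0)}$ and the two arcs together form a conserved current. Let $A_Z$ be its classical field. Completing the square in the photon integral gives

$$
\ln(\tau^3G_Z/2)=w_Z+\ln\langle\mathcal L[A+A_Z]\rangle.\tag{A4}
$$

The term $w_Z$ contains exactly one dressed photon propagator and includes the denominator of Eq. (A1).

### 3. Inversion

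First omit electron loops. The field-strength correlator is then conformally covariant, and the inversion maps the field of $A_Z$ to that of $A_{1-Z}$. Hence the last term of Eq. (A4) is symmetric under $Z\to1-Z$, unless renormalisation spoils the symmetry.

To exclude this, regulate the Maxwell action by a higher-derivative term. The inversion multiplies the cutoff locally by $x^2$. By locality of counterterms, the effect is equivalent to a change of the gauge-invariant counterterms. These are:

- a rescaling of the lepton field, which acts only through its values at $x_{1,2}$;
- the static mass, which belongs to $w_Z$;
- the renormalisation of the two weak vertices at $x_{1,2}$.

Since $x_{1,2}^2=1$, the first and third are unchanged. Near a vertex, the configurations $Z$ and $1-Z$ are mirror images, so their conversion factors to $\overline{\rm MS}$ also agree. The symmetry therefore holds to all orders.

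Now restore the electron loops. Through order $\alpha^3$, they enter the $Z$-dependent part of the last term of Eq. (A4) only as one vacuum-polarisation insertion in the two-photon terms. The photon action contains

$$-\frac{\alpha}{12\pi}\int F_{\mu\nu}\ln(-\partial^2/\mu^2)F_{\mu\nu}.$$

Under inversion, local momenta are multiplied by $x^2$. The action acquires the Weyl anomaly $-\frac{\alpha}{6\pi}\int d^4x\,\ln x^2\,F^2$, where $F^2=F_{\mu\nu}F_{\mu\nu}$. Consequently

$$
D\equiv\ln\frac{G_Z}{G_{1-Z}}=w_Z-w_{1-Z}+D_2+O(\alpha^4),\qquad D_2=-\frac{\alpha}{6\pi}\int d^4x\,\ln x^2\,\langle F^2\rangle^{(2)}.\tag{A5}
$$

Here $\langle F^2\rangle^{(2)}$ is the order-$\alpha^2$ term of the normalised expectation value in the configuration (A1), calculated without electron loops.

On the cylinder this expectation value does not depend on $t$. Put $y=\theta-\pi/2$. The integral $\int dt\,\ln x^2$ vanishes at $y=0$, and its $\theta$-derivative is $2(\pi-\theta)+2\theta=2\pi$. It therefore equals $2\pi y$, and

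$$
D_2=-\frac{4\pi\alpha}3\int_{-\pi/2}^{\pi/2}dy\;y\cos^2y\;\langle F^2\rangle^{(2)}_{\rm cyl}.\tag{A6}
$$

## Appendix B: One-photon exchange

Write $W_Z$ as $W_1$ times an infinite line of charge $1-Z$. The self-interaction of the infinite line cancels in Eq. (A1). Its interaction with the segment is a static mass shift. The only remaining $Z$-dependence of $w_Z$ is $-\int d^4x\,V(r)J^{(0)}_4$, where $V$ is the potential of the infinite line.

The flux of $J^{(0)}$ outside radius $r$ is $1-(\theta-\sin\theta\cos\theta)/\pi$, with $\tan\theta=2r/(1-x^2)$. Its integral over $x_4$ is $2/(1+r^2)$.

For a photon propagator $(\mu^2/k^2)^\epsilon/k^2$ the potential is

$$
V=-\frac{(Z-1)\alpha}{r}\,\frac{(\mu r)^{2\epsilon}}{\Gamma(1+2\epsilon)\cos\pi\epsilon}.
$$

We integrate it against $4r\,dr/(1+r^2)^2$ and restore $\tau$. This gives

$$
w_Z-w_{1-Z}=(2Z-1)\pi\alpha\,\Big(\frac{\mu\tau}2\Big)^{2\epsilon}\frac{1-2\epsilon}{\Gamma(1+2\epsilon)\cos^2\pi\epsilon}.\tag{B1}
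$$

At $\epsilon=0$ this is independent of $\tau$. Together with Appendix A, it establishes Eq. (7).

Let $l=\ln(\mu^2/k^2)$ and $T=\ln(\mu\tau e^{\gamma_E}/2)$. Differentiating Eq. (B1) at $\epsilon=0$ gives the substitutions

$$l\to2T-2,\qquad l^2\to4T^2-8T+\frac{4\pi^2}3.$$

The dressed propagator is $1/[k^2(1+\Pi)]$, with the standard vacuum polarisation

$$
\Pi=\frac a3\Big(l+\frac53\Big)+a^2\Big(\frac l4+\frac{55}{48}-\zeta_3\Big).
$$

Expanding in $\Pi$ and substituting, we obtain

$$
w_Z-w_{1-Z}=(2Z-1)\pi\alpha\Big[1+a\Big(\frac19-\frac23T\Big)+a^2\Big(\frac49T^2-\frac{35}{54}T+\frac{4\pi^2}{27}+\zeta_3-\frac{1397}{1296}\Big)\Big].\tag{B2}
$$

## Appendix C: Two-photon exchange with an electron loop

We write $z=Z-\frac12$, $s=\sin y$ and $c=\cos y$. We split $\langle F^2\rangle$ into the square of the mean field and a connected part.

### 1. Mean field

The spin-averaged mean field is electric and equals $eQ/(4\pi c^2)$, where $Q$ is the charge at polar angles below $\theta$. At lowest order, the enclosed charge and the potential energy of the lepton are

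$$
Q_0=-z+\frac{y+sc}\pi,\qquad V=\alpha\Big(z-\frac y\pi\Big)\tan y .
$$

The weak vertex at $t=-\infty$ creates the lowest lepton level on $S^3$. Radiative corrections that do not involve $A_Z$ respect the rotations of $S^3$ and leave its spin-averaged density uniform. At the next order we therefore need only the perturbation by $V$.

Write the radial Dirac functions as $R(\cos\phi,-\sin\phi)$. For $j=\frac12$ and energy $\varepsilon$ they obey

$$
\frac{d\ln R}{d\theta}=\frac{\cos2\phi}{\sin\theta},\qquad \frac{d\phi}{d\theta}=\varepsilon-V-\frac{\sin2\phi}{\sin\theta}.
$$

The free solution is $\varepsilon=\frac32$, $\phi=\theta/2$, $R=\sin\theta$. To first order, $(c^2\delta\phi)'=c^2(\delta\varepsilon-V)$. The regular solution is $\delta\phi=\frac\alpha2(z-y/\pi)$.

The relative change $\eta$ of the density obeys $\eta'=-4\delta\phi$ and has zero mean. Thus

$$
\eta=-2\alpha zy+\frac\alpha\pi\Big(y^2+\frac12-\frac{\pi^2}{12}\Big).
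$$

Integrating $Q_1'=2c^2\eta/\pi$ gives the correction to the enclosed charge:

$$
Q_1=-\frac{\alpha z}\pi\Big(y^2-\frac{\pi^2}4+2ysc+c^2\Big)+\frac\alpha{\pi^2}\Big(\frac{y^3}3+y^2sc+yc^2-\frac{\pi^2}{12}(y+sc)\Big).
$$

For an electric field, $F^2$ is $-2$ times its square. The order-$\alpha^2$ term is therefore $-\alpha Q_0Q_1/(\pi c^4)$. Only its part odd in $y$ enters Eq. (A6):

$$
\langle F\rangle^2_{\rm odd}=\frac{\alpha^2z}{\pi^3c^4}\Big[\frac43y^3+4y^2sc-\frac{\pi^2}3(y+sc)+2yc^2(1+s^2)+sc^3\Big].\tag{C1}
$$

### 2. Connected part

Send the observation point to infinity by a conformal map that fixes $x_{1,2}$. The two arcs become circular arcs at angles $\pi-\theta$ and $\theta$ to the chord $x_2x_1$. The distant insertion of $F^2$ now measures the response to a constant field.

Let $CF^2$ be the second-order term of $\ln G_Z$ in a constant field, averaged over orientations with

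$$\overline{F_{\mu\nu}F_{\rho\sigma}}=\frac{F^2}{12}(\delta_{\mu\rho}\delta_{\nu\sigma}-\delta_{\mu\sigma}\delta_{\nu\rho}).$$

The free correlator is $\langle F^2(x)F^2(0)\rangle=48/(\pi^4x^8)$, and the Weyl factor to the cylinder tends to $x^8/16$. Hence $\langle F^2\rangle_{\rm conn}=3C/\pi^4$.

Apart from its straight-line phase, the propagator in a constant field is [17]

$$
2\pi^2S(u)=\mathcal S(u)=\frac{\hat u}{u^4}-\frac{ie}8\frac{\{\hat F,\hat u\}}{u^2}+\dots,
$$

where $\hat u=\gamma_\mu u_\mu$ and $\hat F=\frac12\gamma_\mu\gamma_\nu F_{\mu\nu}$. Its second-order term averages to zero.

With $d=u+v$, the lepton current is $2K_\mu/\pi^2$, where

$$
K_\mu=\tfrac14{\rm tr}[\hat d\,\mathcal S(u)\gamma_\mu\mathcal S(v)]\,\exp\big(\tfrac{ie}2F_{\rho\sigma}v_\rho u_\sigma\big).
$$

At second order, the interference of the phase with a spin term averages to zero. The product of the two spin terms and the square of the phase give, respectively,

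$$
\overline{K^{(2)}_\mu}=\frac{e^2F^2}{192}\Big[\frac{2(u\cdot v)d_\mu+N_\mu}{u^2v^2}-2\,\frac{u^2v^2-(u\cdot v)^2}{u^4v^4}N_\mu\Big].
$$

This current is conserved. Let $\vartheta$ be the angle of Eq. (A2) in the new frame. The radial component of the bracket is $-\cos2\vartheta\;\partial\vartheta/\partial x_4$. By Maxwell's equations, the current therefore generates the radial field

$$\frac{e^2F^2}{96\pi^2}\sin\vartheta\cos\vartheta .$$

By Stokes' theorem, moving a static line of charge $-1$ from the chord to an arc changes $\ln G_Z$ by $-e^2$ times the flux of this field through the circular segment. The segment has area $(\vartheta-\sin\vartheta\cos\vartheta)/\sin^2\vartheta$, so the flux is proportional to

$$
M(\theta)=\int_0^\theta(2\cot\vartheta-2\vartheta\cot^2\vartheta)\,d\vartheta=2\theta\cot\theta+\theta^2-2 .
$$

It follows that

$$
C=C_0-\frac{\alpha^2}6\big[ZM(\pi-\theta)+(1-Z)M(\theta)\big],\qquad
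\langle F^2\rangle_{\rm conn,\,odd}=\frac{\alpha^2z}{\pi^3}(y-\tan y).\tag{C2}
$$

The constant $C_0$ belongs to the straight chord and drops out of Eq. (A6).

### 3. Check by the anomalous dimension

A constant rescaling of the Maxwell action shows that $\int_{S^3}\langle F^2\rangle=-4\alpha\,\partial\gamma/\partial\alpha$. Here $\gamma$ is the anomalous dimension of the weak vertex, which equals the energy shift on the cylinder.

Equation (41) of Ref. [10] gives $C_0=\alpha^2(4\pi^2/3-11)/24$. The mean of $M$ over $S^3$ is $\pi^2/3-7/2$, so the mean of $C$ is $\alpha^2/8$. The connected part thus contributes $-3a^2/32$ to $\gamma$.

The mean field contributes half the average of $V\eta$, which is $-\alpha^2z^2/2-a^2(\pi^2/24-1/4)$. The sum is

$$
\gamma^{(2)}=-\frac{\alpha^2}2Z(Z-1)+a^2\Big(\frac5{32}-\frac{\pi^2}6\Big).
$$

This is the known two-loop value without electron loops [6, 12].

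### 4. Integration

Adding Eqs. (C1) and (C2) in Eq. (A6) gives $D_2=-4\alpha^3zI/(3\pi^2)$, where

$$
I=\int_{-\pi/2}^{\pi/2}dy\,\Big[\frac{\frac43y^4-\frac{\pi^2}3y^2}{c^2}+\Big(4y^3-\frac{\pi^2}3y\Big)\tan y+4y^2-y^2c^2\Big].
$$

The full integrand is regular at both ends. Integrating the first term by parts gives

$$
I=-\frac{2\pi^3}3+\frac43\int_{-\pi/2}^{\pi/2}y\Big(\frac{\pi^2}4-y^2\Big)\tan y\,dy+\frac{\pi^3}3-\Big(\frac{\pi^3}{24}-\frac\pi4\Big).
$$

The remaining integral equals $\int(\pi^2/4-3y^2)\ln\cos y\,dy$. The Fourier series of $\ln\cos y$ gives its value as $3\pi\zeta_3/2$. Hence $I=\pi(2\zeta_3-3\pi^2/8+1/4)$, and

$$
D_2=(2Z-1)\pi\alpha\;a^2\Big(\frac{\pi^2}4-\frac43\zeta_3-\frac16\Big).\tag{C3}
$$

It remains to pass to spectral densities. The inverse Laplace transform of $2\tau^{-3}e^{\epsilon T}$ is

$$
\frac{2E^2e^{\epsilon(\gamma_E-L)}}{\Gamma(3-\epsilon)}=E^2\exp\Big(\epsilon k_1+\frac{\epsilon^2}2k_2+\dots\Big),\qquad k_1=\frac32-L,\quad k_2=\frac54-\frac{\pi^2}6 .
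$$

At first order, $\ln G_Z$ contains $\frac32aT$ for every $Z$. Through order $\alpha^3$ we therefore have

$$
\ln\frac{\rho_Z}{\rho_{1-Z}}=D\Big|_{T\to k_1,\;T^2\to k_1^2+k_2}+\frac32\,a\,k_2\,\frac{\partial D}{\partial T}.
$$

Substituting the sum of Eqs. (B2) and (C3) for $D$ gives Eq. (8).

## Appendix D: Electron-mass dependence at order α²

### 1. The function $\rho_1$

We take the parity-independent part of Eq. (35) of Ref. [10] with QED colour factors. Up to $m^4$ terms it reads

$$
\begin{aligned}
\rho_1={}&\omega^2\Big\{1+a\Big(\frac{17}4+\frac{\pi^2}3-\frac32L\Big)+a^2\Big[\frac58L^2-\Big(\frac{11\pi^2}{18}+\frac{45}{16}\Big)L+\frac{\pi^4}{90}+\frac{835\pi^2}{432}+\frac32\zeta_3+\frac{3161}{1152}\Big]\Big\}\\
&-\frac{\bar m^2}2\Big\{1+a\Big(\frac32-\frac92L\Big)+a^2\Big[\frac{69}8L^2-\Big(\frac{\pi^2}3+\frac{73}{16}\Big)L-\frac{2\pi^4}{45}-\frac{89\pi^2}{48}+\frac52\zeta_3-\frac{163}{384}\Big]\Big\}.
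\end{aligned}\tag{D1}
$$

Operators of odd dimension do not contribute to this Dirac structure. The $\overline{\rm MS}$ mass at $\mu=m$ is [18]

$$
\frac{\bar m^2}{m^2}=1-2a+a^2\Big(\frac{785}{192}-\frac{23\pi^2}{24}+\pi^2\ln2-\frac32\zeta_3\Big).
$$

The energy $\omega$ is measured from the static mass of the massless theory. A massive electron loop adds the constant $\alpha^2m/2$ to the short-distance Uehling potential between like charges, and half of this to the self-energy. Thus $\omega=E+\alpha^2m/4$. This adds $\alpha^2mE/2+O(\alpha^2m^5/E^3)$ to $\rho_1$.

### 2. The difference $\rho_1-\rho_0$

According to Eqs. (2.25), (3.1) and (3.3) of Ref. [7], all $Z$-dependent terms of the decay spectrum through order $\alpha^2$ are contained in

$$
\Big[1+\frac{\pi Z\alpha}\beta+Z^2\alpha^2F_2\Big]\big[1+\alpha g^{(1)}+Z\alpha^2\hat g^{(2)}\big],\qquad F_2=\frac{\pi^2}{3\beta^2}+\frac{11}4-\ln\frac{2p}\mu .
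$$

All factors are evaluated at the charged-lepton energy. Here $g^{(1)}$ is the one-loop correction, and $\hat g^{(2)}$ does not depend on the end-point energy $E_0$.

The total decay rate is proportional to $\int^{E_0}dE\,(E_0-E)^2\rho_Z(E)$, so three derivatives with respect to $E_0$ determine $\rho_Z$. The product term weights the bremsstrahlung spectrum, Eq. (A-61) of Ref. [2], with $\pi Z\alpha/\beta'$, where primes refer to the lepton after emission. Consequently

$$
\rho_1-\rho_0=\pi\alpha E^2+\alpha^2pE\Big(F_2+\hat g^{(2)}+\frac{f_1}\beta+\mathcal R\Big),
$$

$$
\mathcal R=\frac1{pE}\int_m^EdE'\Big(\frac1{\beta'}-\frac1\beta\Big)\frac{(E^2+E'^2)\varphi'-2p'E}{E-E'} .
$$

Put $\xi=m/2E$. Split the integral at $m\ll\Lambda\ll E$ and let $h=\ln(2\Lambda/m)$. We drop powers of $\Lambda$, which cancel between the two regions. The upper region gives

$$
2\xi^2\int_{\Lambda/E}^1\frac{dx}{x^2}(1+x)\big[(1+x^2)(L+\ln x)-2x\big]\to\xi^2\Big(L^2-3L-\frac{17}2-h^2+4h\Big).
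$$

The lower region gives

$$
\frac m{pE}\int_0^hd\varphi'\Big(e^{-\varphi'}-2\xi^2\sinh\varphi'\Big)\Big[E\varphi'+E'\varphi'-2p'+\frac{2E'}E(E'\varphi'-p')\Big]\to2\xi+\xi^2\Big(h^2-4h+\frac52\Big)+\frac{196}9\xi^3 .
$$

Adding the two regions, and expanding Eq. (2) and Eq. (3.3) of Ref. [7], we have

$$
\begin{aligned}
\mathcal R&=2\xi+\xi^2(L^2-3L-6)+\tfrac{196}9\xi^3,\\
f_1&=\tfrac{17}4-\tfrac23\pi^2-\tfrac32L+\xi^2\big(6L+\tfrac{19}2-\tfrac43\pi^2\big),\\
\hat g^{(2)}&=\tfrac53L-\tfrac{131}{36}+\tfrac16\pi^2-\xi^2\big(L^2+\tfrac53L-\tfrac23\pi^2+\tfrac{23}{18}\big)-12\xi^3 .
\end{aligned}
$$

All logarithms cancel in the $m^2$ term, and

$$
\frac{\rho_1-\rho_0}{E^2}=\pi\alpha+\alpha^2\Big[\frac{121}{36}-\frac{\pi^2}6-\frac56L+\frac mE+\Big(\frac32-\frac{\pi^2}{12}\Big)\frac{m^2}{E^2}+\frac{13}{18}\frac{m^3}{E^3}\Big].\tag{D2}
$$

The massless part of Eq. (D2) coincides with the prediction of Eqs. (8) and (D1), which was derived without Ref. [7]. Its linear term coincides with the effect of the static mass difference $(2Z-1)\alpha^2m/4$. Subtracting $E^2$ times Eq. (D2) from Eq. (D1) gives Eq. (3).

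### 3. Threshold region

Near threshold, an emitted photon has energy at most $E-m\simeq m\varphi^2/2$. To relative order $\varphi^2$ only single eikonal emission contributes. Its coupling is the on-shell charge, which equals $\alpha(m)$ to the order needed.

Thus $\rho_0=pE\,H\,(1+aS_1)$, where $H$ is the squared hard amplitude and $S_1=O(\varphi^2\ln\varphi)$ is a one-loop function. To this accuracy, $f_2-f_1^2/2$ is the $a^2$ coefficient of $\ln H$.

Equations (14)–(16) of Ref. [8] give the hard amplitude $\mathcal A+\mathcal B\gamma^0/w$, with $w=\cosh\varphi$, as a series in $\alpha/4\pi$. The coefficients have the form

$$\mathcal A^{(2)}=\tfrac12(\mathcal A^{(1)})^2+R_A,\qquad \mathcal B^{(2)}=\mathcal A^{(1)}\mathcal B^{(1)}+R_B,\qquad \mathcal B^{(1)}=-2\varphi\coth\varphi.$$

The spin sum gives $H=\mathcal A^2+(\mathcal B^2+2\mathcal A\mathcal B)/w^2$. Therefore

$$
16\Big(f_2-\frac12f_1^2\Big)=2R_A+\frac{2R_B+(\mathcal B^{(1)})^2}{w^2}-\frac{2(\mathcal B^{(1)})^2}{w^4}.\tag{D3}
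$$

We expand the functions of Ref. [8] at $\mu=m$, taking their $b_0=b_4=-8\varphi^2/3$ as regularity at $\varphi=0$ requires:

$$
\begin{aligned}
R_A&=\tfrac{2213}{144}+\tfrac{143}{18}\pi^2+10\zeta_3-\tfrac{52}3\pi^2\ln2+\varphi^2\big(\tfrac{118}{405}-\tfrac{197}{540}\pi^2+\tfrac{16}5\zeta_3-\tfrac{32}{15}\pi^2\ln2\big),\\
R_B&=\tfrac{28}9+\tfrac{25}{18}\pi^2+4\zeta_3-\tfrac83\pi^2\ln2+\varphi^2\big(-\tfrac{86}{135}+\tfrac{223}{360}\pi^2+\tfrac45\zeta_3-\tfrac8{15}\pi^2\ln2\big).
\end{aligned}
$$

Substitution into Eq. (D3) gives Eq. (4).

## References

[1] G. Mention *et al.*, Phys. Rev. D **83**, 073006 (2011); C. Giunti, Y.-F. Li and R. Zhang, arXiv:2605.10353.

[2] A. N. Ivanov *et al.*, arXiv:1306.1995.

[3] P. Vogel, Phys. Rev. D **29**, 1918 (1984); S. A. Fayans, Sov. J. Nucl. Phys. **42**, 590 (1985).

[4] A. Kurylov, M. J. Ramsey-Musolf and P. Vogel, Phys. Rev. C **67**, 035502 (2003).

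[5] O. Tomalak, Q. Liu and Y.-F. Li, arXiv:2512.07956; O. Tomalak, arXiv:2604.07113; O. Tomalak and Y.-B. Yang, arXiv:2608.22845.

[6] V. Cirigliano, W. Dekens, E. Mereghetti and O. Tomalak, Phys. Rev. D **108**, 053003 (2023).

[7] Ò. L. Crosas and E. Mereghetti, arXiv:2511.05481. The relativistic limit was obtained independently by Z. Cao, R. J. Hill, R. Plestid and P. Vander Griend (2025).

[8] Z. Cao, R. J. Hill, R. Plestid and P. Vander Griend, arXiv:2611.34804.

[9] Ò. L. Crosas and E. Mereghetti, arXiv:2612.02397.

[10] K. G. Chetyrkin and A. G. Grozin, arXiv:2111.14571.

[11] A. G. Grozin, arXiv:2411.11080.

[12] K. Borah, R. J. Hill and R. Plestid, arXiv:2402.13307; R. J. Hill and R. Plestid, arXiv:2309.07343.

[13] P. Vander Griend, Z. Cao, R. J. Hill and R. Plestid, arXiv:2501.17916.

[14] N. Drukker and D. J. Gross, J. Math. Phys. **42**, 2896 (2001).

[15] Z. Zhou, D. Gaiotto, Y.-C. He and Y. Zou, arXiv:2401.00039; R. A. Lanzetta, S. Liu and M. A. Metlitski, arXiv:2508.14964.

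[16] D. J. Broadhurst and A. L. Kataev, Phys. Lett. B **315**, 179 (1993).

[17] V. A. Novikov, M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Fortsch. Phys. **32**, 585 (1984).

[18] N. Gray, D. J. Broadhurst, W. Grafe and K. Schilcher, Z. Phys. C **48**, 673 (1990).
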